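\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}

\title{Complete Fans and the Hosono--Takagi Period Map by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}
{\footnotesize
Kato and Usui attach nilpotent orbits to a quotient of a period domain according to a fan of nilpotent cones. Deng stated two results about such fans: there is no complete fan for Hodge numbers $(a,b,a)$, $b\geq a\geq 2$, or $(1,m,m,1)$, $m\geq 2$; and there is a fan, compatible with an arithmetic group, which completes the period map of Hosono and Takagi's two-parameter family of Calabi--Yau threefolds.

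We prove the first result, for all $a,b,m\geq 2$, by writing down two flags in each weight. We show that the second result is false with its literal definition of fan, and we prove it for weak fans, the form in which it is now quoted. The proof rests on two numerical invariants and works for the whole group $Sp(6,\Z)$, with no subdivision and no reduction theory.
\tableofcontents
}

\section{Introduction}

An arithmetic quotient of a Hermitian symmetric domain has the projective compactification of Baily and Borel \cite{BB66}, and above it the toroidal compactifications of \cite{AMRT10}, which depend on a polyhedral fan. For a general period domain $D$, Schmid's theorem \cite{Sch73} suggests nilpotent orbits as boundary points. Kato and Usui \cite{KU09} assembled them into a space $\Gamma\backslash D_\Sigma$ governed by a fan $\Sigma$ of nilpotent cones. They conjectured that some fan is \emph{complete}, that is, large enough for all degenerations at once. Watanabe \cite{Wat08} refuted this for Hodge numbers $(2,2,2)$. Kato, Nakayama and Usui \cite{KNU13} later extended the theory to \emph{weak fans}.

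Deng \cite{Den22} extended Watanabe's result to two infinite series of domains. His proof uses Carlson's bound on the dimension of a variation of Hodge structure \cite{Car86}, the existence of Hodge--Tate cones attaining that bound, and a dimension count for centralizers. In the same paper he studied the monodromy cones of the family of \cite{HT14,HT18}, by means of minors of $8\times 3$ matrices, cubic Diophantine equations and a congruence subgroup of level $48^2$. Further Calabi--Yau cases are treated in \cite{Che23,Den23}. Deng and Robles \cite{DR23} constructed weak fans for all two-parameter period maps, using Siegel sets and subdivision. In higher dimension, completions of period images were constructed by Deng and Tsimerman \cite{DT25}, and projective ones by Liu and Shen \cite{LS26}.

\medskip

This paper gives short proofs for both main results of \cite{Den22}, after a necessary correction to the second. Sections \ref{S2} and \ref{S3} state the general theory that we use. Section \ref{S4} proves the first result (\textbf{Theorem \ref{nocomplete}}), without the hypothesis $b\geq a$ and for every rational polarization form.

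\medskip
\noindent\textbf{Main Result 1: }\textit{A period domain with Hodge numbers $(a,b,a)$, $a,b\geq 2$, or $(1,m,m,1)$, $m\geq 2$, has no complete fan.}
\medskip

The second result, \cite[Thm.~5.3]{Den22}, asserts that the conjugates of four monodromy cones under some finite-index subgroup of $Sp(6,\Z)$ form a fan.\footnote{All references to \cite{Den22} are to the arXiv version.} \emph{This statement is false as written.} In the \textbf{Appendix} we disprove it, and we show that neither a smaller finite-index subgroup nor a finite subdivision repairs it. It becomes true when ``fan'' is replaced by ``weak fan'', which is how \cite{DR23} quotes it, and the conclusion about the period map is then unchanged. Sections \ref{S5} and \ref{S6} prove this version (\textbf{Theorem \ref{main}}).

\medskip
\noindent\textbf{Main Result 2: }\textit{The local monodromy cones of the Hosono--Takagi family belong to an explicit weak fan $\Sigma$, strongly compatible with every finite-index subgroup $\Gamma\leq Sp(6,\Z)$. For neat $\Gamma$, the space $\Gamma\backslash D_\Sigma$ compactifies the image of the period map.}
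\medskip

Several ideas are borrowed. The mechanism of Section \ref{S4}, a flag which suits an interior ray of a cone but not the whole cone, is that of \cite{Wat08} and \cite[Thm.~4.6]{Den22}, and our weight two operators generalize Watanabe's. The passage to weight-graded pieces and the computation in Section \ref{case2} come from \cite[\S 6]{Den22}. Comparing two cones inside one limiting mixed Hodge structure is a device of \cite{Den23,DR23}. The main simplifications here are the explicit flags of Section \ref{S4} and the observation that two Lefschetz determinants separate the points of the Hodge--Tate cones up to one symmetry. Such determinants are used for a different purpose in \cite{LS26}.

\section{Preliminaries}\label{S2}

Let $D$ be the period domain of Hodge structures of weight $n$, with given Hodge numbers, on a lattice $H_\Z$ polarized by $Q$. Our convention is $i^{p-q}Q(x,\bar x)>0$ for $0\neq x\in H^{p,q}$. Write $\check D$ for the compact dual, $G=\mathrm{Aut}(H,Q)$ and $\mathfrak g=\mathrm{Lie}(G)$.

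\begin{definition}
A \textbf{nilpotent cone} is a cone $\sigma=\langle N_1,\dots,N_k\rangle:=\sum_j\R_{\geq0}N_j$, containing no line, where the $N_j\in\mathfrak g_\Q$ are nilpotent and commute. We write $\sigma^\circ$ for its relative interior. An operator $N$ is \textbf{horizontal} at $F\in\check D$ if $NF^p\subset F^{p-1}$ for all $p$. The pair $(\sigma,F)$ is a \textbf{nilpotent orbit} if $\sigma$ is horizontal at $F$ and $\exp(i\sum_j y_jN_j)F\in D$ whenever all the $y_j$ are large.
\end{definition}

Since $G_\R$ preserves $D$, this agrees with the usual definition by complex parameters. We abbreviate $(\langle N\rangle,F)$ to $(N,F)$.

The weight filtration $W=W(N)$ is characterized by $NW_k\subset W_{k-2}$ and the bijectivity of all the maps $N^k\colon\Gr^W_{n+k}\to\Gr^W_{n-k}$. If $(N,F)$ is a nilpotent orbit, then $(W,F)$ is a mixed Hodge structure polarized by $N$ \cite[Thm.~6.16]{Sch73}. We need two consequences.
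\begin{description}
\item[(H1).] A real operator $X$ which is horizontal at $F$ and satisfies $XW_k\subset W_{k-2}$ is determined by the induced maps $\Gr^W_k\to\Gr^W_{k-2}$. Indeed, $X$ is a morphism of mixed Hodge structures $H_\R\to H_\R(-1)$, and morphisms are strict for $W$ \cite[Thm.~2.3.5]{Del71}.
\item[(H2).] If $n=3$ and $N$ has rank one, then $Q(x,Nx)\geq0$ on $H_\R$. Indeed, this form polarizes the line $\Gr^W_4=H/\ker N$.
\end{description}

\section{Fans and Kato--Usui Spaces}\label{S3}

\begin{definition}
Let $\Sigma$ be a set of nilpotent cones which contains all faces of its members.
\begin{description}
\item[(I).] $\Sigma$ is a \textbf{fan} if any two members meet in a common face.
\item[(II).] $\Sigma$ is a \textbf{weak fan} if two members $\tau,\tau'$ are equal whenever $\tau^\circ\cap\tau'^\circ\neq\emptyset$ and $(\tau,F)$, $(\tau',F)$ are nilpotent orbits for one and the same $F$.
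\item[(III).] $\Sigma$ is \textbf{strongly compatible} with $\Gamma\leq G_\Z$ if it is $\Ad(\Gamma)$-stable and each member is generated by logarithms of elements of $\Gamma$.
\end{description}
\end{definition}

Let $D_\Sigma$ be the set of pairs $(\sigma,\exp(\sigma_\CC)F)$ with $\sigma\in\Sigma$ and $(\sigma,F)$ a nilpotent orbit. The following foundational theorem takes the weak fan as given.

\begin{theorem}[{\cite[Thms.~2.5.1--2.5.6, 2.6.6]{KNU13}; see also \cite[\S1]{DR23}}]\label{KNU}
Let $\Sigma$ be a weak fan strongly compatible with a neat group $\Gamma\leq G_\Z$. Then $\Gamma\backslash D_\Sigma$ is a Hausdorff logarithmic manifold. Let $B$ be the complement of a simple normal crossing divisor in a smooth variety $\bar B$, and let $\varphi\colon B\to\Gamma\backslash D$ be a period map. Suppose that for each boundary point $b$, with local monodromy cone $\sigma_b$ and limit flag $F_b$, there is $\tau\in\Sigma$ such that $\sigma_b^\circ\subset\tau^\circ$ and $(\tau,F_b)$ is a nilpotent orbit. Then $\varphi$ extends to a morphism $\bar B\to\Gamma\backslash D_\Sigma$.
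\end{theorem}

\section{Non-existence of Complete Fans}\label{S4}

Let $A\subset\mathfrak g_\Q$ be a subspace of commuting nilpotent elements, and let $V\subset A^*$ be a submonoid with $V\cup(-V)=A^*$ and $V\cap(-V)=\{0\}$. Let $\mathcal F(A,V)$ be the set of nilpotent cones $\sigma$ spanning $A_\R$ such that every $h\in A^*$ which is non-negative on $\sigma$ lies in $V$. A fan $\Sigma$ is \textbf{complete} if $D_{val}=D_{\Sigma,val}$ in the notation of \cite{KU09} and \cite[\S4]{Den22}. We use only the inclusion $D_{val}\subset D_{\Sigma,val}$, which by definition gives:
\begin{description}
\item[(C).] If $\sigma\in\mathcal F(A,V)$ and $(\sigma,F)$ is a nilpotent orbit, then there is $\tau\in\Sigma$ such that $\tau\cap A_\R\in\mathcal F(A,V)$ and $(\tau,F)$ is a nilpotent orbit.
\end{description}

\begin{lemma}\label{criterion}
Let $(\sigma,F)$ be a nilpotent orbit with $\dim\sigma=2$. Suppose that for every rational $N\in\sigma^\circ$ there is a nilpotent orbit $(N,F_N)$ such that $\sigma$ is not horizontal at $F_N$. Then $D$ has no complete fan.
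\end{lemma}

\begin{proof}
Suppose that $\Sigma$ is complete, and write $\sigma=\langle N_1,N_2\rangle$. Apply \textbf{(C)} with $V$ the set of $h$ for which $(h(N_1),h(N_2))$ is lexicographically non-negative. The resulting cone $\tau\cap A_\R$ is cut out by finitely many inequalities $h\geq0$ with $h\in V$. Hence $\tau$ contains $N_1$ and $N_1+2\epsilon N_2$ for some rational $\epsilon>0$.

Let $N$ be the midpoint of these two elements. Applying \textbf{(C)} to $(N,F_N)$ gives $\tau'\in\Sigma$ which contains $N$ and is horizontal at $F_N$. The face $\tau\cap\tau'$ of $\tau$ contains the midpoint, so it contains both endpoints. Thus $N_1$ and $N_2$ are horizontal at $F_N$, a contradiction.
\end{proof}

\begin{theorem}\label{nocomplete}
If $D$ has Hodge numbers $(a,b,a)$ with $a,b\geq2$, or $(1,m,m,1)$ with $m\geq2$, then $D$ has no complete fan.
\end{theorem}

\begin{proof}
In each case we exhibit the data of \textbf{Lemma \ref{criterion}}.

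\medskip
\noindent\textbf{Weight two.} The form $Q$ has signature $(b,2a)$. A point of $\check D$ is an isotropic subspace $F^2\subset H_\CC$ of dimension $a$, with $F^1=(F^2)^\perp$. It lies in $D$ when $Q(x,\bar x)$ is negative definite on $F^2$.

An indefinite rational quadratic form in at least five variables is isotropic (Meyer's theorem, \cite[Ch.~IV]{Ser73}). So there are rational isotropic vectors $e,f$ with $Q(e,f)=1$. Their orthogonal complement $U$ has signature $(b-1,2a-1)$. The operators
\[
N_v\,x=Q(x,e)v-Q(x,v)e\qquad(v\in U_\R)
\]
are commuting nilpotent elements of $\mathfrak g_\R$.

Let $P\subset U_\R$ be negative definite of dimension $2a-2$. Choose a basis with $Q(p_j,p_k)=-\delta_{jk}$, and define $F_P\in\check D$ by
\[
F_P^2=\CC f\oplus L,\qquad L=\mathrm{span}\{p_{2j-1}+ip_{2j}:1\leq j\leq a-1\}.
\]
Horizontality of $N_v$ at $F_P$ means $Q(N_vF_P^2,F_P^2)=0$, which holds exactly when $v\perp P$. If in addition $Q(v,v)<0$, then $e^{iN_v}F_P\in D$. Indeed, $e^{iN_v}$ fixes $L$ and sends $f$ to $\eta=f+iv+\frac12Q(v,v)e$, which is orthogonal to $P$ and has $Q(\eta,\bar\eta)=2Q(v,v)<0$.

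Since $b\geq2$, there is a rational plane $\Pi\subset U$ of signature $(1,1)$, and we can take $P\perp\Pi$. Choose independent rational $v_1,v_2\in\Pi$ close to one negative vector, and put $\sigma=\langle N_{v_1},N_{v_2}\rangle$. Then $(\sigma,F_P)$ is a nilpotent orbit.

Given $N_v\in\sigma^\circ$, take $0\neq w\in\Pi_\R$ orthogonal to $v$, so that $Q(w,w)>0$. Since $a\geq2$, we can form a new space $P'$ by replacing $p_1$ with $p_1+\epsilon w$. For small $\epsilon>0$ it is negative definite and orthogonal to $v$, but not to $w$. So $(N_v,F_{P'})$ is a nilpotent orbit, while $N_w\in\sigma_\R$ is not horizontal at $F_{P'}$.

\medskip
\noindent\textbf{Weight three.} Write $H_\Q=U\oplus U^*$, with $U=\Q^{m+1}$ and
\[
Q((u,\alpha),(u',\alpha'))=\alpha'(u)-\alpha(u').
\]
A real symmetric form $q$ on $U$ gives $N_q\in\mathfrak g_\R$ by $N_q(u,\alpha)=(0,q(u,\cdot))$. Any product of two such operators is zero.

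Suppose that $q$ has signature $(m-1,2)$ and that $\omega\in U_\CC$ satisfies $q(\omega,\omega)=0>q(\omega,\bar\omega)$. Define $F=F(q,\omega)$ by
\[
F^3=\CC\omega,\qquad F^2=\ker q(\omega,\cdot)\oplus\CC\,q(\omega,\cdot),\qquad F^1=(F^3)^\perp.
\]
Then $N_q$ is horizontal at $F$, and $e^{iN_q}F\in D$. To see the latter, use $q$ to identify $H_\R$ with $U_\R\otimes\R^2$, so that $Q=q\otimes\det$. Then $e^{iN_q}F$ is the tensor product of two polarized Hodge structures: the one of weight two on $(U_\R,q)$ with $U^{2,0}=\CC\omega$, and the one of weight one on $(\R^2,\det)$ with Hodge line $\CC(1,i)$.

Now put
\[
q_{s,t}=s(x_1^2+\dots+x_{m-1}^2)-t(x_m^2+x_{m+1}^2),\qquad \sigma=\langle N_{q_{1,0}},N_{q_{0,1}}\rangle.
\]
For $\omega_0=(0,\dots,0,1,i)$, the flag $F(q_{s,t},\omega_0)$ is independent of $s,t>0$. Hence it forms a nilpotent orbit with $\sigma$. Given $s,t>0$, the vector
\[
\omega=\bigl(1/\sqrt s,\,0,\dots,0,\,\sqrt{2/t},\,i/\sqrt t\,\bigr)
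\]
has $q_{s,t}(\omega,\omega)=0$ and $q_{s,t}(\omega,\bar\omega)=-2$. So $F(q_{s,t},\omega)$ forms a nilpotent orbit with $N_{q_{s,t}}$. But $N_{q_{1,0}}\omega=x_1/\sqrt s$ is not a multiple of $q_{s,t}(\omega,\cdot)$, so $\sigma$ is not horizontal at this flag.
\end{proof}

\section{The Hosono--Takagi family}\label{S5}

Hosono and Takagi's threefolds are crepant resolutions of
\[
\{z_jw_j+az_jw_{j+1}+bz_{j+1}w_j=0,\ j\in\Z/5\}\subset\mathbb P^4\times\mathbb P^4.
\]
Their third cohomology is a variation of type $(1,2,2,1)$ on the complement $B_0\subset\mathbb P^2$ of the coordinate triangle and an irreducible quintic $Dis_0$. The quintic has six nodes, and it touches each side of the triangle to order five at one point. Blowing up five times over each point of tangency gives a normal crossing compactification $S$ of $B_0$.

Let $e_1,\dots,e_6$ be a symplectic basis of $H_\Z$ with
\[
Q(e_6,e_1)=Q(e_5,e_2)=Q(e_4,e_3)=1.
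\]
For $\delta\in H_\Z$ define $M_\delta\in\mathfrak g_\Q$ by $M_\delta x=Q(x,\delta)\delta$. Put $N_E=50M_{e_2}$ and
{\small
\[
N_x=\begin{pmatrix}
0&-1&0&0&\frac12&\frac{25}6\\
0&0&0&-10&-5&\frac12\\
0&0&0&-10&-10&0\\
0&0&0&0&0&0\\
0&0&0&0&0&1\\
0&0&0&0&0&0
\end{pmatrix},\quad
N_y=\begin{pmatrix}
0&0&-1&\frac12&0&\frac{25}6\\
0&0&0&-10&-10&0\\
0&0&0&-5&-10&\frac12\\
0&0&0&0&0&1\\
0&0&0&0&0&0\\
0&0&0&0&0&0
\end{pmatrix}.
\]}%
The four cones of \cite[\S5]{Den22} are
\begin{gather*}
\sigma_1=\langle N_x,N_y\rangle,\qquad \sigma_2=\langle N_y,N_E\rangle,\\
\sigma_3=-\langle M_{\delta_1},M_{\delta_2}\rangle,\qquad \sigma_4=-\langle M_{\delta_3},M_{\delta_4}\rangle,
\end{gather*}
where we have factored the rank one matrices printed there, using
\begin{align*}
\delta_1&=(5,-5,-2,1,0,1),&\delta_2&=(5,-2,-5,0,1,1),\\
\delta_3&=(10,-1,-5,0,3,4),&\delta_4&=(10,-5,-1,3,0,4).
\end{align*}
Like \cite{Den22}, we take Hosono and Takagi's computation of the monodromy as input.

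\begin{prop}[{\cite[Props.~6.6--6.8]{HT14}, \cite[Prop.~4.6]{HT18}, as recorded in \cite[\S5]{Den22}}]\label{data}
Up to conjugation by $G_\Z=Sp(6,\Z)$, the following hold.
\begin{enumerate}
\item At a vertex of the triangle the monodromy cone is $\sigma_1$.
\item Where a side meets the last exceptional curve, the monodromy cone is $\sigma_2$, and the monodromy about the side is $T_y=e^{N_y}$.
\item At a node of $Dis_0$ the monodromy cone is $\pm\sigma_3$ or $\pm\sigma_4$. The monodromy about $Dis_0$ is a transvection $1\pm M_\delta$ with $\delta\in H_\Z$.
\end{enumerate}
\end{prop}

The signs in (3) depend on the orientation of the loops. We allow both, so that nothing depends on this convention. Call a cone \textbf{nodal} if it has the form $\pm\langle M_\delta,M_{\delta'}\rangle$, where $Q(\delta,\delta')=0$ and $\delta,\delta'$ are part of a basis of $H_\Z$.

Both $\sigma_3$ and $\sigma_4$ are nodal. Indeed, both pairs of vectors are orthogonal; the first pair has minor $1$ in the coordinates $(4,5)$; and the second has the coprime minors $-9$ and $16$ in the coordinates $(4,5)$ and $(2,6)$. Define
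\[
\Sigma:=\{\text{faces of nodal cones and of $G_\Z$-conjugates of $\sigma_1$ and $\sigma_2$}\}.
\]

The boundary of $S$ has further crossings over the points of tangency. They include the crossing of $Dis_0$ with the last exceptional curve, which is not listed in \cite{Den22}. The next lemma accounts for them.

\begin{lemma}\label{local}
Every local monodromy cone on $S$ belongs to $\Sigma$.
\end{lemma}

\begin{theorem}\label{main}
Let $\Gamma\leq Sp(6,\Z)$ have finite index.
\begin{description}
\item[(i).] $\Sigma$ is a weak fan strongly compatible with $\Gamma$. So is the subset of $\Gamma$-conjugates of the faces of $\sigma_1,\dots,\sigma_4$.
\item[(ii).] Suppose that $\Gamma$ is neat, for example the principal congruence subgroup of level $3$. Let $B\to B_0$ be a finite \'etale cover with monodromy in $\Gamma$, and let $\bar B$ be a smooth projective compactification of $B$, with simple normal crossing boundary, which maps to $S$. Then the period map extends to a morphism $\bar B\to\Gamma\backslash D_\Sigma$. Its image is compact and is the closure of the image of $B$.
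\end{description}
\end{theorem}

\section{Proof of Lemma \ref{local} and Theorem \ref{main}}\label{S6}

\subsection{Proof of Lemma \ref{local}}

Every boundary component contains a crossing, so it suffices to treat the crossings not covered by \textbf{Proposition \ref{data}}. Near a point of tangency the discriminant is $y(y-x^5)=0$, with $y=0$ the side. Let $C_1,\dots,C_5$ be the exceptional curves. In the chart $(x,w)$ with $w=y/x^5$, the curve $C_5$, the side and $Dis_0$ are $x=0$, $w=0$ and $w=1$. Call their monodromies $T$, $T_y$ and $T_c=1\pm M_\delta$. Then $T$ commutes with the other two, and the logarithm of its unipotent part is a positive multiple of $N_E$.

The region $|y|>|x|^5$ retracts onto a punctured $y$-disc, and a meridian of $C_k$ in this region winds $k$ times. The region contains punctured neighbourhoods of the points $C_k\cap C_{k+1}$, so the cone at each of them is the ray $\langle N_E\rangle\in\Sigma$. The circle $x=\epsilon$, $|w|=2$ winds once, so for suitable meridians
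\begin{equation}\label{rel}
T=(T_yT_c)^5.
\end{equation}

It remains to show that the cone at $C_5\cap Dis_0$ is nodal. By \textbf{(H2)} it is $\langle M_{e_2},M_\delta\rangle$, and commutativity gives $Q(e_2,\delta)=0$. Consider the lattice $\Lambda=e_2^\perp/\Z e_2$, with basis $e_1,e_3,e_4,e_6$. On $\Lambda$ the operator $T$ has finite order and commutes with $T_y$, which has a single Jordan block there. Hence $T=\pm1$ on $\Lambda$.

If a prime $p$ divided the class of $\delta$ in $\Lambda$, then $T_c\equiv1\pmod{p^2}$ on $\Lambda$, and \eqref{rel} would give $T_y^5\equiv\pm1\pmod{p^2}$. But the coefficient of $e_4$ in $T_y^5e_6$ is $5$. So $\delta$ is primitive in $\Lambda$, and $e_2,\delta$ are part of a basis of $H_\Z$.\qed

\subsection{Proof of Theorem \ref{main}}

The set $\Sigma$ is $\Ad(G_\Z)$-stable, and every rational nilpotent $N\in\mathfrak g_\Q$ has $e^{kN}\in\Gamma$ for some $k>0$. This gives strong compatibility. A subset of a weak fan which is closed under faces is a weak fan, so for \textbf{(i)} it remains to check the weak fan condition for $\Sigma$.

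Let $\tau,\tau'\in\Sigma$ have a common interior point, and let $(\tau,F)$ and $(\tau',F)$ be nilpotent orbits. The cones are rational, so we may take the common point to be rational. Its cube is non-zero (Case 1) or zero (Case 2). The computation below shows that Case 1 occurs exactly for the conjugates of $\sigma_1$, $\sigma_2$, $\langle N_x\rangle$ and $\langle N_y\rangle$.

\subsubsection{Case 1: the Hodge--Tate cones}

The interior points of the four cones just named are
\begin{equation}\label{N}
N=sN_x+tN_y+rN_E,\qquad s,t,r\geq0,\quad s+t>0,\quad sr=0.
\end{equation}
Let $W_0\subset W_2\subset W_4\subset W_6$ be spanned by the first $1$, $3$, $5$ and $6$ basis vectors, and put $W_{2k+1}=W_{2k}$. Identify the lattice $\Gr_4$ with $\Z^2$ by the ordered basis $(e_5,e_4)$.

For $X\in\mathfrak g_\R$ with $XW_k\subset W_{k-2}$, define its \textbf{symbol} to be the pair consisting of the vector $Xe_6\in\Gr_{4,\R}$ and the symmetric form $-\frac15Q(\cdot,X\cdot)$ on $\Gr_{4,\R}$. The symbol determines the maps $\Gr_6\to\Gr_4\to\Gr_2\to\Gr_0$ induced by $X$, because the last map is adjoint, up to sign, to the first. The symbol of \eqref{N} is
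\[
v=\begin{pmatrix}s\\t\end{pmatrix},\qquad
q=\begin{pmatrix}s+2t-10r&2s+2t\\2s+2t&2s+t\end{pmatrix}.
\]
Put $\lambda=s+t$ and $\mu=st$. Using $sr=0$, we find
\begin{equation}\label{inv}
c:=q(v,v)=\lambda^3+3\lambda\mu,\qquad d:=-\det q=2\lambda^2-\mu+10r\lambda.
\end{equation}
Both numbers are positive. So $N^3\colon\Gr_6\to\Gr_0$ and $N\colon\Gr_4\to\Gr_2$ are bijective over $\R$, and $W(N)=W$.

\medskip
\noindent\emph{The pair $(c,d)$ determines $(\lambda,\mu,r)$.} Let $N'$ be a second point of the form \eqref{N} with the same $(c,d)$, and suppose that $\lambda'>\lambda$. The formula for $c$ forces $\mu>\mu'\geq0$. Hence $r=0$, and $d=2\lambda^2-\mu<2\lambda'^2-\mu'\leq d$, which is absurd. So $\lambda'=\lambda$, and then \eqref{inv} gives $\mu'=\mu$ and $r'=r$.

\medskip
After conjugating, we may assume that $\tau'$ is one of the four cones, that $\tau$ is the image of one of them under $\Ad(\gamma)$ with $\gamma\in G_\Z$, and that the common point is $N'=\Ad(\gamma)N$ with $N,N'$ as in \eqref{N}. Then $\gamma$ preserves $W$. Replacing $\gamma$ by $-\gamma$ if necessary, we make it act trivially on $\Gr_6$. Then $\Ad(\gamma)$ acts on symbols through the matrix $g\in GL(2,\Z)$ by which $\gamma$ acts on $\Gr_4$.

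This action preserves $c$ and $d$. Therefore $r'=r$ and $\{s',t'\}=\{s,t\}$. If $r=st=0$, then $\tau$ and $\tau'$ are both rays, hence equal. Otherwise $\tau'=\sigma_j$ and $\tau=\Ad(\gamma)\sigma_j$ with the same $j\in\{1,2\}$. We claim that $g$ permutes the symbols of the two generators of $\sigma_j$.

\begin{description}
\item[$j=2$.] Here $N'=N$. Since $g$ fixes $v=(0,t)$, it changes the first coordinate at most by a sign. So it fixes the symbol of $N_E$. It also fixes the symbol of $N$, hence that of $N_y$.

\item[$j=1$.] Rescale so that $s,t$ are coprime positive integers. The exchange $\iota$ of the two coordinates exchanges the symbols of $N_x$ and $N_y$. So $g$ or $\iota g$ fixes $(v,q)$. As $c,d\neq0$, the only linear maps fixing $(v,q)$ are the identity and the reflection
\[
\rho(u)=\ell(u)v-u,\qquad \ell=2q(\cdot,v)/c.
\]
If $\rho$ is integral, then $\ell$ is integral because $v$ is primitive. Both coefficients of $\ell$ are positive, and $\ell(s,t)=2$. This forces $s=t=1$, $\ell=(1,1)$ and $\rho=\iota$. In every case $g\in\{1,\iota\}$.
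\end{description}

Thus $\tau$ and $\tau'$ have the same set of symbols. Both are horizontal at $F$, and $(N',F)$ is a nilpotent orbit with weight filtration $W$. By \textbf{(H1)}, $\tau=\tau'$.

\subsubsection{Case 2: the nodal cones}\label{case2}

If the common point has rank at most one, then $\tau$ and $\tau'$ are both zero or both rays, hence equal. Otherwise both are nodal. They have the same sign, since the form $Q(x,M_\delta x)=Q(x,\delta)^2$ is non-negative. So, with positive coefficients,
\[
sM_\delta+tM_{\delta'}=s'M_\eta+t'M_{\eta'},
\]
where $(\delta,\delta')$ and $(\eta,\eta')$ define the two cones. Each pair is a basis of the lattice of integral vectors in the image of this operator. Write $\eta=a_1\delta+a_2\delta'$ and $\eta'=b_1\delta+b_2\delta'$, with $a_1b_2-a_2b_1=\pm1$.

Comparing the mixed terms gives $s'a_1a_2+t'b_1b_2=0$. But $(a_1a_2)(b_1b_2)=(a_1b_2)(a_2b_1)$ is a product of consecutive integers, so it is non-negative. Hence $a_1a_2=b_1b_2=0$. The two bases therefore agree up to order and signs, and $\tau=\tau'$. This proves \textbf{(i)}.

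\subsubsection{Extension of the period map}

Let $b\in\bar B\setminus B$ lie over $z\in S$. By \cite{Sch73}, applied on a local cover with unipotent monodromy, there is a nilpotent orbit $(\sigma_z,F_z)$ at $z$. By \textbf{Lemma \ref{local}}, $\sigma_z\in\Sigma$.

Each local boundary equation at $z$ pulls back to a unit times a non-constant monomial in the boundary equations at $b$. Hence, in a common marking, $\sigma_b^\circ\subset\sigma_z^\circ$ and $F_b\in\exp(\sigma_{z,\CC})F_z$. So \textbf{Theorem \ref{KNU}} applies with $\tau=\sigma_z$. The statement about the image follows because $B$ is dense in the compact space $\bar B$ and the target is Hausdorff.\qed

\section{Appendix: Why a fan is impossible}

The analysis in \cite[\S6.2.1]{Den22} compares cones through their graded parts. It therefore does not see elements of $\Gamma$ which act trivially on $\Gr^W$. Such an element can fix an interior ray of $\sigma_1$ and move the rest of the cone. A similar phenomenon is the reason for weak fans in the mixed case \cite[\S7.2]{KNU13}, and an operator commuting with $N_x+N_y$ but not with $N_x$ already occurs, for the graded matrices, in \cite[\S8.2]{Den22}.

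\begin{prop}\label{nofan}
Let $\Gamma\leq Sp(6,\Z)$ have finite index, and let $\Sigma'$ be an $\Ad(\Gamma)$-stable fan. Then $\dim(\tau\cap\sigma_1)\leq1$ for every $\tau\in\Sigma'$.
\end{prop}

\begin{proof}
Suppose that $\dim(\tau\cap\sigma_1)=2$. Choose positive integers $s,t$ with $N=sN_x+tN_y\in(\tau\cap\sigma_1)^\circ$. Put $\delta=te_2-se_3$, $M=M_\delta$ and $X=N_x$. Then
\[
N\delta=0,\qquad X\delta=-te_1,\qquad X^2\delta=0.
\]
For some $k>0$ the transvection $\gamma=1+kM$ lies in $\Gamma$, and it commutes with $N$. So $\tau\cap\Ad(\gamma)\tau$ is a face of $\tau$ containing $N$, and hence it contains $\tau\cap\sigma_1$. The span of the nilpotent cone $\Ad(\gamma)\tau$ therefore contains both $X$ and $\Ad(\gamma)X$, and these must commute. However, $MXM=X^2M=MX^2=0$, so
\[
[X,\Ad(\gamma)X]=2k\,XMX=-2k\,M_{X\delta}=-2kt^2M_{e_1}\neq0.\qedhere
\]
\end{proof}

In particular no such fan contains $\sigma_1$, and no finite set of its cones covers $\sigma_1$. So ``weak fan'' cannot be replaced by ``fan'' in \textbf{Theorem \ref{main}(i)}, even after a finite subdivision.

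\end{document}
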